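\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\Exp}{{\bf E}}
\DeclareMathOperator*{\Prob}{{\bf Pr}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bool}{\{0,1\}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{{\sf NP}}
\newcommand{\NEXP}{{\sf NEXP}}
\newcommand{\ParP}{{\oplus{\sf P}}}
\newcommand{\MCSP}{{\sf MCSP}}
\newcommand{\DM}{{\sf DM}}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent\textbf{#1}}

\begin{document}

\title{The Exact Threshold of Hardness Magnification for\\ Comparator Circuits, Formulas and Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hardness magnification turns a weak lower bound for a sparse language into a strong lower bound for $\NP$. For deterministic formulas, branching programs and comparator circuits, the weak bound it requires has exceeded the bounds we can prove for very sparse languages by a factor of about $n$. Cavalar and Lu asked whether the requirement can be brought down to the state of the art for comparator circuits.

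We remove this factor in all of these models and determine the threshold exactly. Let $\Gamma=2$ for De Morgan formulas, and let $\Gamma=1$ for general formulas, branching programs and comparator circuits. We show the following.
\begin{itemize}
\item \textbf{Hardness Magnification.} If some $\NP$ language with $2^{n^{o(1)}}$ strings of length $n$ requires size $n^{\Gamma+\eps}$, then $\NP$ does not have size $n^k$ for any fixed $k$. The previous threshold was $n^{\Gamma+1+\eps}$.
\item \textbf{An Exact Threshold.} If $\gamma$ is the supremum of the size exponents of languages in $\NP$, then the supremum over those with at most $2^{n^{\alpha+o(1)}}$ strings of length $n$ is exactly $\Gamma+\alpha(\gamma-\Gamma)$. Here comparator circuits are measured by their wires.
\item \textbf{$\MCSP$ Lower Bounds.} The problem $\MCSP[n^\alpha]$ is known to require comparator circuits of size $n^{1+\alpha/2-o(1)}$ and De Morgan formulas of size $n^{2+\alpha-o(1)}$. Any increase in either exponent, for any one value of $\alpha$, gives a language in $\NP$ beyond the $n^{1.5}$ or the $n^3$ barrier, respectively.
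\end{itemize}
We also show that the number of gates of a comparator circuit has no positive shrinkage exponent, which answers a second question of Cavalar and Lu.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A comparator circuit holds one bit on each of a fixed number of wires. Every wire starts with the value of a literal, every gate overwrites two wires with their conjunction and their disjunction, and one wire is read at the end. Intermediate values can therefore never be copied. Even so, these circuits simulate formulas and nondeterministic branching programs, and they solve problems such as stable marriage for which no polylogarithmic-time parallel algorithm is known~\cite{MS92}.

Lower bounds for this model stop at the exponent $3/2$, which was reached by G\'al and Robere~\cite{GR20}. Cavalar and Lu~\cite{CL22} obtained the same exponent by shrinking the number of wires under restrictions. Their method also applies to the minimum circuit size problem: they proved that $\MCSP[n^\alpha]$ requires $n^{1+\alpha/2-o(1)}$ wires. The neighbouring models have been in a similar position for much longer. The best exponents are $3$ for De Morgan formulas~\cite{Has98}, $2$ for general formulas and deterministic branching programs, and $3/2$ for nondeterministic branching programs~\cite{Nec66,Juk12}. To our knowledge, none of them has been improved for any language in $\NP$.

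\emph{Hardness magnification}~\cite{OS18,OPS19,MMW19} studies what would follow from a small step past such bounds. The most general result is due to Chen, Jin and Williams~\cite{CJW19}. Suppose that a language in $\NP$ has only $2^{n^{o(1)}}$ strings of length $n$. They showed that if it requires De Morgan formulas of size $n^{3+\eps}$, or general formulas or branching programs of size $n^{2+\eps}$, then $\NP$ has no fixed-polynomial upper bound in the same model. Cavalar and Lu noted that these arguments give a threshold of about $n^2$ for comparator circuits, and asked for one near the state of the art.

The thresholds of~\cite{CJW19} resemble the best known lower bounds, but those bounds are proved for dense languages. For languages this sparse, the best known exponents are $2$ for De Morgan formulas~\cite{HS17,CJW20} and $1$ in the other models. Atserias and M\"uller~\cite{AM25} describe this distance from known bounds as the main weakness of general magnification. So far it has been closed only by allowing probabilistic formulas~\cite{CJW20,AM25}.

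In this paper, we close it for deterministic circuits that decide the language exactly. The resulting theorem is a converse to shrinkage: at every level of sparsity, the bounds that shrinkage gives are the last ones that can be proved without a new lower bound for $\NP$.

\subsection{Results}

We consider De Morgan formulas, general formulas, deterministic and nondeterministic branching programs, and comparator circuits measured either by wires or by gates. Throughout, $\C$ is one of these six models. We put $\Gamma=2$ for De Morgan formulas and $\Gamma=1$ for the others.

\head{Hardness magnification.} Our first result lowers the thresholds of~\cite{CJW19} by a factor of $n$, and answers the question of~\cite{CL22}.

\begin{theorem}[Hardness Magnification]\label{thm:mag}
Let $\eps>0$. Suppose that some language in $\NP$ with at most $2^{n^{o(1)}}$ strings of length $n$ does not have $\C$-circuits of size $O(n^{\Gamma+\eps})$. Then, for every $k$, some language in $\NP$ does not have $\C$-circuits of size $O(n^k)$.
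\end{theorem}

For example, $\MCSP[2^{\sqrt{\log n}}]$ has no De Morgan formulas of size $n^{2-\eps}$, for any $\eps>0$~\cite{HS17}. By Theorem~\ref{thm:mag}, replacing $2-\eps$ with $2+\eps$ would give arbitrary polynomial formula lower bounds for $\NP$. For branching programs and comparator circuits, a bound of $n^{1+\eps}$ is enough.

\head{An exact threshold.} Call a language \emph{$\alpha$-sparse} if it has at most $2^{n^{\alpha+o(1)}}$ strings of length $n$. The \emph{exponent} of a language is the infimum of all $c$ such that it has $\C$-circuits of size $O(n^c)$. Let $\gamma$ be the supremum of the exponents of all languages in $\NP$, and let $\gamma_\alpha$ be the supremum over the $\alpha$-sparse ones. Both may be infinite. We cannot compute either number, but each determines the other.

\begin{theorem}[Exact Threshold]\label{thm:law}
For every $0<\alpha<1$ and each model other than comparator gates,
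\[
\gamma_\alpha=\Gamma+\alpha\cdot(\gamma-\Gamma).
\]
For comparator gates, $\gamma_\alpha\le\Gamma+\alpha\cdot(\gamma-\Gamma)$.
\end{theorem}

The equivalence of $\gamma=\infty$ and $\gamma_\alpha=\infty$ is already implicit in~\cite{CJW19}. Theorem~\ref{thm:law} says that every finite improvement transfers as well, with no loss in the exponent. Table~\ref{tab} lists the values.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
Model & $\gamma\ge$ & $\gamma_\alpha\ge$ & Previous threshold & Theorem~\ref{thm:mag}\\
\hline
De Morgan formulas & $3$ & $2+\alpha$ & $n^{3+\eps}$ & $n^{2+\eps}$\\
General formulas & $2$ & $1+\alpha$ & $n^{2+\eps}$ & $n^{1+\eps}$\\
Branching programs & $2$ & $1+\alpha$ & $n^{2+\eps}$ & $n^{1+\eps}$\\
Nondet.\ branching programs & $3/2$ & $1+\alpha/2$ & -- & $n^{1+\eps}$\\
Comparator circuits & $3/2$ & $1+\alpha/2$ & $n^{2+\eps}$ & $n^{1+\eps}$
\end{tabular}
\caption{Known exponents and magnification thresholds. Improving a bound on $\gamma_\alpha$, for any $\alpha$, improves the bound on $\gamma$ in the same row.}
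\label{tab}
\end{table}

\head{$\MCSP$ lower bounds.} For $\MCSP[n^\alpha]$, the exponent $1+\alpha/2$ for comparator circuits was proved in~\cite{CL22}, and the exponent $2+\alpha$ for De Morgan formulas in~\cite{CJW20}. Both lie exactly on the threshold.

\begin{theorem}[$\MCSP$ at the Threshold]\label{thm:mcsp}
Let $0<\alpha<1$ be rational and let $\eps>0$.
\begin{enumerate}
\item If $\MCSP[n^\alpha]$ does not have comparator circuits with $O(n^{1+\alpha/2+\eps})$ gates, then some language in $\NP$ has exponent at least $3/2+\eps/\alpha$ for comparator gates.
\item If $\MCSP[n^\alpha]$ does not have De Morgan formulas of size $O(n^{2+\alpha+\eps})$, then some language in $\NP$ has exponent at least $3+\eps/\alpha$ for De Morgan formulas.
\end{enumerate}
\end{theorem}

Cavalar and Lu asked for a comparator circuit lower bound of $n^{1.51}$. By Theorem~\ref{thm:mcsp}, it suffices to raise their exponent for $\MCSP[n^{0.001}]$ from $1.0005$ to $1.00052$. Superpolynomial separations follow at the same power of $n$.

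\begin{theorem}[Superpolynomial Separations]\label{thm:super}
Let $m=m(n)$ and $s=s(n)$ be integers between $\log n$ and $n$.
\begin{enumerate}
\item If some language in $\NP$ with at most $2^{m}$ strings of length $n$ does not have $\C$-circuits of size $n^\Gamma\cdot m^{O(1)}$, then $\NEXP$ does not have polynomial-size $\C$-circuits.
\item If $\MCSP[s]$ does not have $\C$-circuits of size $n^\Gamma\cdot s^{O(1)}$, then $\ParP$ does not have polynomial-size $\C$-circuits.
\end{enumerate}
\end{theorem}

\head{Shrinkage of gates.} The route to $n^{1.51}$ suggested in~\cite{CL22} is a shrinkage lemma for the number of gates with an exponent above $1/2$. No such lemma holds. Let $\mathcal{R}_p$ be the restriction that, independently for each variable, leaves it free with probability $p$ and otherwise gives it a uniform value.

\begin{theorem}[Gates Do Not Shrink]\label{thm:noshrink}
For every even $k\geq 2$ and every integer $B\ge2^{k/2}$, there is a function $f$ on $kB$ variables that has a comparator circuit with $O(k\cdot2^{k/2}\cdot B)$ gates and satisfies the following. For $p=\ln(2k)/B$, with probability at least $1/2$ over $\rho\sim\mathcal{R}_p$, the function $f|_\rho$ requires $\Omega(2^k/k)$ gates.
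\end{theorem}

Taking $B=2^{k/2}$ gives a function with $s$ gates that keeps $\Omega(s/\log^2s)$ of them at $p=s^{-1/2+o(1)}$. Hence no positive exponent is valid for all $p$. Taking $B=2^k$ rules out exponents above $1/2$ also for circuits of size $n^{1.5+o(1)}$ at $p=n^{-1+o(1)}$, which is the range used for lower bounds.

\subsection{Techniques}

\head{Hardness magnification.} Let $S$ be a set of $2^m$ strings of length $n$. The usual proof of magnification picks a random linear map $H$ with about $m$ rows and tests whether $Hx\in H(S)$. This is a question about a short string, and it belongs to $\NP$ when $S$ does, so a fixed-polynomial upper bound for $\NP$ answers it cheaply. The expensive parts are elsewhere. Each row of $H$ is a parity of about $n$ variables, which costs $n^\Gamma$. Removing the randomness then takes about $n$ independent tests, because there are $2^n$ inputs to reject. This gives $n^{\Gamma+1}$.

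No input forces us to pay both costs. Suppose that $x$ is at Hamming distance about $w$ from $S$. Then parities of only $n/w$ variables already distinguish it from each member of $S$. Moreover, there are only about $2^m\cdot n^{w}$ such inputs, so roughly $w/m$ tests reject all of them. Inputs close to $S$ need long parities but few tests, and inputs far from $S$ need many tests but short parities. Distance $w$ thus costs $(w/m)\cdot(n/w)^\Gamma$ copies of the small circuit, which is at most $(n/m)^\Gamma$ when $w\ge m$. A single test handles all distances below $m$. Taking the conjunction over the logarithmically many scales $w=m,2m,4m,\dots$ gives a circuit for $S$.

The hash-and-query framework is that of~\cite{OS18,OPS19,CJW19}. Parities of geometrically decreasing density go back to Naor and Naor~\cite{NN93}, and our rows are a variant of the distinguishers of Atserias and M\"uller~\cite{AM25}, who use one density and $n$ repetitions for approximation problems. Splitting a union bound by Hamming weight is familiar from low-density codes~\cite{Gal62}. The new step is to match both the density and the number of tests to the distance from $S$.

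\head{An exact threshold.} For the converse we compose a hard function with block parities, as Andreev did~\cite{And87}, and intersect the result with a small set. When $\Gamma=1$, the block restrictions of~\cite{CL22} recover the hard function while dividing the size by $n/m$. For De Morgan formulas the restriction must assign random-looking values and yet stay inside a sparse set. Following~\cite{IMZ19,HS17,CJW20}, we use restrictions of bounded independence.

\head{Shrinkage of gates.} We encode half of an input by the position of the only $1$ in one group of wires, and the other half by the position of the only $0$ in a second group. A gate between the two groups then acts on exactly one input. In this way a circuit with about $2^{k/2}$ wires stores a whole truth table in its gates. This parallels Lupanov's construction for nondeterministic branching programs (see~\cite{Juk12}).

\subsection{Directions and open problems}

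\head{Crossing the threshold.} We do not prove a new unconditional lower bound for $\NP$, and the $n^{1.51}$ question remains open. Our thresholds are also subject to the locality barrier of~\cite{CHO+20}. By Theorem~\ref{thm:checks}, any set of $2^m$ strings is a conjunction of oracle gates of fan-in $O(m\log n)$, applied to parities of total length $O(n\log^2n)$. A proof that crosses a threshold must therefore fail in the presence of such gates. Is there a technique of this kind?

\head{Gates versus wires.} Does equality hold in Theorem~\ref{thm:law} for comparator gates? Theorem~\ref{thm:noshrink} shows that a shrinkage lemma for gates cannot supply the missing inequality.

\head{Stronger conclusions.} Can $\ParP$ be replaced with $\NP$ in Theorem~\ref{thm:super}? Our proof needs to evaluate long parities of a truth table given by a small circuit.

\section{Preliminaries}

\subsection{Definitions and notations}

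Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. We write $|x|$ for Hamming weight and $\dist(x,S)$ for the Hamming distance from $x$ to the set $S$. A Hamming ball of radius $r$ in $\bool^n$ has at most $(n+1)^r$ points. Sets are identified with their indicator functions, and $L_n=L\cap\bool^n$. The language $\MCSP[s]$ consists of the truth tables, of length $n$, of the functions on $\log n$ variables that have general circuits of size at most $s(n)$.

\head{Restrictions.} A restriction is a string $\rho\in\{0,1,*\}^n$. The function $f|_\rho$ is obtained from $f$ by substituting $\rho(i)$ for the $i$-th variable whenever $\rho(i)\neq *$.

\head{Models.} A De Morgan formula has binary $\land$ and $\lor$ gates and literals at its leaves. A general formula may use any binary gates. In both cases the size is the number of leaves. The size of a deterministic branching program is its number of query nodes. A nondeterministic branching program is a directed graph in which some edges are labelled by literals. It accepts if there is a path from the source to the sink with no false label, and its size is the number of labelled edges. In a comparator circuit, the gate $(u,v)$ writes $u\land v$ on the wire $u$ and $u\lor v$ on the wire $v$.

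We write $\C(f)$ for the minimum size of $f$ in the model $\C$, and $\DM(f)$ in the case of De Morgan formulas. Constant functions have size $0$. The exponent of a language $L$ is
\[
e(L)=\limsup_{n\to\infty}\frac{\log(\C(L_n)+1)}{\log n}.
\]

\subsection{Structural properties of the models}

In every model except comparator gates, the size counts objects that are each labelled by a variable or a literal. We call these objects \emph{occurrences}. The next lemma collects standard facts.

\begin{lemma}\label{lem:closure}
The following hold in each of the six models.
\begin{enumerate}
\item Negating or fixing variables does not increase the size. Except for comparator gates, the size of $f|_\rho$ is at most the number of occurrences of free variables in any circuit for $f$.
\item $\C(f\land g)\le\C(f)+\C(g)+1$.
\item If $g$ is obtained by replacing each variable of $f$ with a constant or with a parity of at most $b$ variables, where $b\ge1$, then $\C(g)=O\big(b^\Gamma\cdot(\C(f)+1)\big)$.
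\end{enumerate}
\end{lemma}

\begin{proof}
The first item is clear for formulas and branching programs. A comparator gate with a constant input either leaves its two values in place or swaps them, independently of the input of the circuit. It can be deleted after renaming the wires. Repeating this isolates all constant wires, which can then be dropped~\cite{GR20,CL22}.

For the second item, add one gate, or connect the two branching programs in series.

For the third, first eliminate the constants, and then replace every occurrence with a circuit for the corresponding parity or its negation. A parity of $b$ variables has De Morgan size $O(b^2)$, and size $O(b)$ as a general formula or a branching program. For comparator circuits, suppose that two wires hold $z$ and $\neg z$, and add wires for $x$ and $\neg x$. Two gates produce $z\land x$, $z\lor x$, $\neg z\land\neg x$ and $\neg z\lor\neg x$. Two more produce
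\[
z\oplus x=(z\lor x)\land(\neg z\lor\neg x)
\qquad\text{and}\qquad
\neg(z\oplus x)=(z\land x)\lor(\neg z\land\neg x).
\]
So a parity and its negation take $2b$ wires and at most $4b$ gates. Finally, a circuit with $s$ gates needs at most $2s+1$ wires.
\end{proof}

\section{Checking Membership in a Sparse Set}

This section proves the combinatorial statement behind all of our upper bounds.

\subsection{The checks}

Fix $n\ge2$, and let $N=2^\nu$ be the smallest power of two with $N\ge2n$. Thus $N\geq 4$ and $n+1\le N<4n$. Represent the field $\F=\F_N$ by $\nu$-bit strings, using an irreducible polynomial as the modulus, and let $\xi_1,\dots,\xi_N$ be its elements in lexicographic order. We write $\langle\cdot,\cdot\rangle$ for the inner product modulo $2$.

\begin{definition}[Rows]
Let $w\in[n]$ and $b=\lceil N/w\rceil$. A \emph{seed} is a tuple $(a,c,u,v)\in\F^4$ with $a\ne0$. The \emph{row of scale $w$} with this seed is the vector $r\in\bool^n$ given by
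\[
r_i=1\quad\Longleftrightarrow\quad a\xi_i+c\in\{\xi_1,\dots,\xi_b\}\ \text{ and }\ \langle u,v^i\rangle=1.
\]
\end{definition}

The first condition is pairwise independent sampling, and the second is the small-bias construction of~\cite{AGHP92}.

\begin{lemma}\label{lem:row}
Every row of scale $w$ has weight at most $5n/w$. For every nonzero $z\in\bool^n$, a row $r$ of scale $w$ with a uniformly random seed satisfies
\[
\Prob[\langle r,z\rangle=1]\ge\frac18\cdot\min\{1,|z|/w\}.
\]
\end{lemma}

\begin{proof}
The map $\xi\mapsto a\xi+c$ is a bijection, so the weight is at most $b\le4n/w+1\le5n/w$.

Let $I$ be the set of all $i$ with $z_i=1$ and $a\xi_i+c\in\{\xi_1,\dots,\xi_b\}$, and let $\mu=\Exp|I|=|z|\cdot b/N\ge|z|/w$. Two distinct elements of $\F$ are mapped to a uniformly random pair of distinct elements. Two given positions in the support of $z$ therefore both lie in $I$ with probability $\frac{b(b-1)}{N(N-1)}\le(b/N)^2$. Hence $\Exp|I|^2\le\mu+\mu^2$, and the Cauchy--Schwarz inequality gives
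\[
\Prob[I\ne\emptyset]\ge\frac{\mu^2}{\mu+\mu^2}\ge\frac12\cdot\min\{1,\mu\}.
\]
Now fix $a$ and $c$ with $I\ne\emptyset$. We have $\langle r,z\rangle=\langle u,\sum_{i\in I}v^i\rangle$. The polynomial $\sum_{i\in I}X^i$ is nonzero and has degree at most $N/2$, so it is nonzero at $v$ with probability at least $1/2$. In that case the inner product with $u$ equals $1$ with probability $1/2$.
\end{proof}

\begin{definition}[Checks]
Let $m,w\in[n]$. An \emph{$(n,m)$-check of scale $w$} is a matrix $H$ over $\F_2$ consisting of $M=40m\nu$ rows of scale $w$. Its \emph{description} $\langle H\rangle$ lists $n$, $m$, $w$, the modulus of $\F$ and the $M$ seeds. A string $x$ \emph{passes} $H$, with respect to a set $S\subseteq\bool^n$, if $Hx=Hy$ for some $y\in S$.
\end{definition}

We write $w$ with $\nu$ bits, so that the length of $\langle H\rangle$ depends only on $n$ and $m$. This length is at least $m$ and at most $O(m\log^2n)$. Any entry of $H$ can be computed from $\langle H\rangle$ in time polynomial in this length. If the seeds are independent and uniform, then Lemma~\ref{lem:row} gives, for every $z\ne0$,
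\begin{equation}\label{eq:miss}
\Prob[Hz=0]\le\exp\big(-5m\nu\cdot\min\{1,|z|/w\}\big)\le N^{-5m\cdot\min\{1,|z|/w\}}.
\end{equation}

\subsection{Proof that few checks suffice}

\begin{theorem}\label{thm:checks}
Let $m\in[n]$, and let $S\subseteq\bool^n$ have at most $2^m$ elements. Put $J=\lfloor\log(n/m)\rfloor$ and $w_j=2^jm$. There are $(n,m)$-checks $H_{j,t}$ of scale $w_j$, for $0\le j\le J$ and $t\in[2^j]$, such that $S$ is exactly the set of strings that pass all of them.
\end{theorem}

\begin{proof}
Members of $S$ pass every check, and no string passes a check if $S$ is empty. So assume that $S\ne\emptyset$, and choose all seeds independently and uniformly. Consider the following events.
\begin{itemize}
\item $E_*$: there is a $z$ with $1\le|z|\le m$ and $H_{0,1}z=0$.
\item $E_j$, for $0\le j\le J$: there are an $x$ with $\dist(x,S)\le2w_j$ and strings $y_1,\dots,y_{2^j}\in S$ such that, for every $t\in[2^j]$, we have $|x\oplus y_t|>w_j$ and $H_{j,t}(x\oplus y_t)=0$.
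\end{itemize}
There are at most $N^d$ strings of weight $d$. Since $w_0=m$, inequality~\eqref{eq:miss} gives
\[
\Prob[E_*]\le\sum_{d=1}^mN^d\cdot N^{-5d}\le2N^{-4}.
\]
In $E_j$, the number of choices for $x$ is at most $2^m(n+1)^{2w_j}\le N^{3w_j}$, and the number of choices for $(y_1,\dots,y_{2^j})$ is at most $2^{m2^j}\le N^{w_j}$. Fix a choice that satisfies the weight conditions. The $2^j$ checks are independent, so by~\eqref{eq:miss} all the equations hold with probability at most $(N^{-5m})^{2^j}=N^{-5w_j}$. Hence $\Prob[E_j]\le N^{-w_j}$. The $w_j$ are distinct positive integers, so the probability that some event occurs is at most $2N^{-4}+1/(N-1)<1$. Fix seeds for which none occurs.

Suppose that some $x\notin S$ passes every check, and let $d=\dist(x,S)$. Note that $1\le d\le n<2w_J$. If $d>m$, choose $j$ with $w_j<d\le2w_j$. Each check $H_{j,t}$ provides a $y_t\in S$ with $H_{j,t}(x\oplus y_t)=0$, and $|x\oplus y_t|\ge d>w_j$. Thus $E_j$ occurs, a contradiction.

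If $d\le m$, take $y\in S$ with $H_{0,1}(x\oplus y)=0$. Since $x\ne y$ and $E_*$ does not occur, we have $|x\oplus y|>m=w_0$. Thus $E_0$ occurs, which is again a contradiction.
\end{proof}

The total weight of all the rows is at most $\sum_j2^j\cdot M\cdot5n/w_j=O(n\log^2n)$.

\section{Hardness Magnification}

\subsection{From checks to circuits}

\begin{lemma}\label{lem:circuit}
Let $m\in[n]$, and let $S\subseteq\bool^n$ have at most $2^m$ elements. Let $\kappa$ be a Boolean function such that, for every $(n,m)$-check $H$ and every $\sigma\in\bool^M$,
\[
\kappa(\langle H\rangle,\sigma)=1\quad\Longleftrightarrow\quad Hy=\sigma\text{ for some }y\in S.
\]
Then, in each of the six models,
\[
\C(S)=O\big((n/m)^\Gamma\cdot\log n\cdot(\C(\kappa)+1)\big).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:checks}, the indicator function of $S$ is
\[
\bigwedge_{j=0}^J\ \bigwedge_{t=1}^{2^j}\kappa\big(\langle H_{j,t}\rangle,\,H_{j,t}x\big).
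\]
In each term the description is a constant, and every other argument is a parity of at most $5n/w_j$ variables. By Lemma~\ref{lem:closure}, the total size is
\[
O\Big(\sum_{j=0}^J2^j\cdot\Big(\frac{n}{2^jm}\Big)^{\Gamma}\cdot(\C(\kappa)+1)\Big).
\]
Since $\Gamma\ge1$, each summand is at most $(n/m)^\Gamma\cdot(\C(\kappa)+1)$, and there are $O(\log n)$ summands.
\end{proof}

\noindent\textbf{Remark.} Suppose that we only have to reject strings at distance at least $n^{1-\eps}>m$ from $S$. The proof of Theorem~\ref{thm:checks} shows that the scales with $2w_j\ge n^{1-\eps}$ suffice, and the De Morgan size becomes $O(n^{1+\eps}\cdot(\DM(\kappa)+1))$. This lowers the threshold $n^{1+2\eps+o(1)}$ of~\cite{AM25} for such approximation problems to $n^{1+\eps+o(1)}$.

\subsection{Proofs of the magnification theorems}

For a language $L$, let $K(L)$ be the set of pairs $(\langle H\rangle,\sigma)$ such that $H$ is an $(n,m)$-check, for some $n$ and $m$, and $Hy=\sigma$ for some $y\in L_n$. The following statement implies the upper bound on $\gamma_\alpha$ in Theorem~\ref{thm:law}.

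\begin{theorem}\label{thm:upper}
Let $0<\alpha<1$, and let $L\in\NP$ be $\alpha$-sparse. There is a language $K\in\NP$ such that, in each of the six models,
\[
e(L)\le\Gamma+\alpha\cdot(e(K)-\Gamma).
\]
\end{theorem}

\begin{proof}
Let $d=\lceil1/\alpha\rceil$, and let $K$ consist of the pairs in $K(L)$ whose parameters satisfy $n\le m^d$. For such a pair, $n$ is polynomial in the length of the pair. We can therefore guess $y$ together with a witness for $y\in L$ and verify that $Hy=\sigma$. Hence $K\in\NP$.

Given $n$, let $m$ be the least integer with $m\ge n^\alpha$ and $2^m\ge|L_n|$. Then $m\le n\le m^d$ and $m=n^{\alpha+o(1)}$. The pairs with these parameters have a common length $\ell=n^{\alpha+o(1)}$, and Lemma~\ref{lem:circuit} applies with $S=L_n$ and $\kappa=K_\ell$. We may assume that $e(K)$ is finite, and then
\[
\C(L_n)\le n^{\Gamma(1-\alpha)+o(1)}\cdot\ell^{\,e(K)+o(1)}=n^{\Gamma(1-\alpha)+\alpha\cdot e(K)+o(1)}.\qedhere
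\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mag}]
The given language has exponent at least $\Gamma+\eps$, and it is $\alpha$-sparse for every $\alpha>0$. For each $\alpha$, Theorem~\ref{thm:upper} gives a language in $\NP$ with exponent at least $\Gamma+\eps/\alpha$. This exceeds $k$ when $\alpha$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcsp}]
For $s\ge\log n$, there are $2^{O(s\log s)}$ circuits of size at most $s$ on $\log n$ variables. So $\MCSP[n^\alpha]$ is an $\alpha$-sparse language in $\NP$. Let $K$ be given by Theorem~\ref{thm:upper}. In the first case we get $1+\alpha/2+\eps\le1+\alpha(e(K)-1)$, and in the second we get $2+\alpha+\eps\le2+\alpha(e(K)-2)$. Both claims follow by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We prove the contrapositives. For the first item, let $L\in\NP$. A description contains $n$ in binary, so $K(L)\in\NEXP$. If $\NEXP$ has polynomial-size $\C$-circuits, then Lemma~\ref{lem:circuit} applies to $L_n$ with $\C(\kappa)=(m\log n)^{O(1)}=m^{O(1)}$.

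For the second item, let $K'$ be the set of triples $(1^s,\langle H\rangle,\sigma)$ such that $Hy=\sigma$, where $y$ is the truth table of some circuit of size at most $s$ on $\log n$ variables. Once the circuit is guessed, each coordinate of $Hy$ is a parity of exponentially many bits, each computable in polynomial time. Therefore
\[
K'\in\NP^{\ParP}\subseteq{\sf BPP}^{\ParP}\subseteq{\sf P}^{\ParP}/{\sf poly}=\ParP/{\sf poly}.
\]
The first inclusion is from~\cite{VV86,Tod91}, the second is by fixing the random bits, and the equality is from~\cite{PZ83}. If $\ParP$ has polynomial-size $\C$-circuits, then so does $K'$, since the advice can be fixed. Now fix the first component to $1^{s}$, and apply Lemma~\ref{lem:circuit} with $m=\min\{n,O(s\log s)\}$.
\end{proof}

\section{Matching Lower Bounds from Shrinkage}

We now prove that $\gamma_\alpha\ge\Gamma(1-\alpha)+\alpha\gamma$ in the five models of Theorem~\ref{thm:law}. It is enough to treat rational $\alpha$, because $\gamma_\alpha$ is nondecreasing in $\alpha$ and the right-hand side is either continuous or identically infinite.

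\subsection{The hard function}

Fix $K\in\NP$ with $e(K)>0$. For each $n$, let $m=\lceil n^\alpha\rceil$ and $b=\lfloor n/m\rfloor$. As $n$ grows, $m$ takes every positive integer value. Divide the first $mb$ variables into $m$ blocks of length $b$, and let $\pi(x)\in\bool^m$ list the parities of the blocks. Given sets $G_n\subseteq\bool^n$, define a language $L$ by
\[
L_n=\{x\in\bool^n:\dist(x,G_n)\le m\ \text{ and }\ \pi(x)\in K\}.
\]
Suppose that $G_n$ is the range of a map on $O(n^\alpha\log n)$ bits that is computable in time polynomial in $n$. Then $L\in\NP$, and $L$ is $\alpha$-sparse because $|L_n|\le|G_n|\cdot(n+1)^m$.

\subsection{Proof of the exact threshold}

\begin{lemma}\label{lem:low1}
Take $G_n=\{0^n\}$. For general formulas, deterministic and nondeterministic branching programs, and comparator wires, we have $e(L)\ge1-\alpha+\alpha\cdot e(K)$.
\end{lemma}

\begin{proof}
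For $i\in[b]$, let $V_i$ contain the $i$-th variable of every block. These sets are disjoint, so in a minimum circuit for $L_n$ some $V_i$ has at most $\C(L_n)/b$ occurrences. Set all variables outside $V_i$ to $0$. Every remaining input has weight at most $m$, so the restricted function is $K_m$. By Lemma~\ref{lem:closure}, we get $\C(L_n)\ge b\cdot\C(K_m)$. The claim follows by letting $m$ run through a sequence that attains $e(K)$.
\end{proof}

For De Morgan formulas we need shrinkage under bounded independence. The next lemma is a weak form of a result of Impagliazzo, Meka and Zuckerman~\cite{IMZ19}. We derive it in Appendix~\ref{app}.

\begin{lemma}\label{lem:shrink}
There is a constant $C\ge1$ with the following property. Let $q=2^{-a}$ for an integer $a\geq 1$, and let $k=q^{-2}$. Let $\rho$ be a random restriction that is distributed as $\mathcal{R}_q$ on every set of at most $2k$ coordinates. Then every Boolean function $f$ satisfies
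\[
\Exp[\DM(f|_\rho)]\le C\cdot(q^2\cdot\DM(f)+1).
\]
\end{lemma}

\begin{lemma}\label{lem:low2}
For every rational $0<\delta<1-\alpha$, there is a choice of $G_n$ as above for which, in the model of De Morgan formulas, $e(L)\ge2(1-\alpha-\delta)+\alpha\cdot e(K)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put
\[
T=\lceil2/\alpha\rceil,\qquad a=\lfloor(1-\alpha-\delta)\log n/T\rfloor,\qquad q=2^{-a},\qquad k=q^{-2},\qquad p=q^T.
\]
Then $k\le n^\alpha$, $k\to\infty$ and $p=\Theta(n^{-(1-\alpha-\delta)})$.

Let $\F=\F_{2^\nu}$ be as in Section~3, with the lexicographically first modulus. A polynomial $P$ over $\F$ of degree less than $2k$ defines a restriction: the $i$-th variable is free if the first $a$ bits of $P(\xi_i)$ are zero, and otherwise receives the last bit of $P(\xi_i)$. Since $a<\nu$, a uniform $P$ gives a restriction as in Lemma~\ref{lem:shrink}. Let $\rho$ be the result of applying $T$ independent such restrictions one after another, and let $\beta(\rho)$ be $\rho$ with every $*$ replaced by $0$. Define $G_n$ to be the set of all possible strings $\beta(\rho)$. It is the range of an efficient map on $2kT\nu=O(n^\alpha\log n)$ bits, as required.

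Applying Lemma~\ref{lem:shrink} $T$ times gives
\begin{equation}\label{eq:iter}
\Exp[\DM(L_n|_\rho)]\le C^T\cdot(p^2\cdot\DM(L_n)+T).
\end{equation}
The events that the individual variables are free in $\rho$ have probability $p$ and are $2k$-wise independent. The number $X$ of free variables in a given block has mean $\mu=pb=\Theta(n^\delta)$. Fix an even constant $r\ge4$ with $r\delta>2$. The tail bound for $r$-wise independent sums of Bellare and Rompel~\cite{BR94} gives
\[
\Prob[X=0]\le\Prob[|X-\mu|\ge\mu]\le8\Big(\frac{r\mu+r^2}{\mu^2}\Big)^{r/2}=o(1/n).
\]
So with probability $1-o(1)$ every block contains a free variable. By Markov's inequality, there is a $\rho$ with this property for which $\DM(L_n|_\rho)$ is at most twice the bound in~\eqref{eq:iter}.

Keep one free variable in each block and set the other free variables to $0$. Every remaining input is within distance $m$ of $\beta(\rho)\in G_n$. The restricted function is therefore $z\mapsto K_m(z\oplus c)$ for some constant vector $c$. By Lemma~\ref{lem:closure}, we get $\DM(K_m)=O(p^2\cdot\DM(L_n)+1)$, and the claim follows as in Lemma~\ref{lem:low1}.
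\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The upper bound on $\gamma_\alpha$ follows from Theorem~\ref{thm:upper}. For the lower bound, note that $\gamma\ge1$, so $\gamma$ is the supremum of $e(K)$ over the languages $K\in\NP$ with $e(K)>0$. Take this supremum in Lemmas~\ref{lem:low1} and~\ref{lem:low2}, and let $\delta$ tend to $0$.
\end{proof}

\section{Gates Do Not Shrink}

\begin{lemma}\label{lem:table}
Let $k\geq 2$ be even and let $R=2^{k/2}$. Every function $g\colon\bool^k\to\bool$ has a comparator circuit with $kR$ wires and at most $R^2+kR$ gates.
\end{lemma}

\begin{proof}
Write the input as $(y,y')$ with $y,y'\in\bool^{k/2}$. For each $u\in\bool^{k/2}$, compute on a wire $A_u$ the conjunction of literals that expresses $y=u$. Compute on a wire $D_u$ the disjunction that expresses $y'\ne u$. This takes $kR$ wires and $kR-2R$ gates. Now $A_y$ is the only $A$-wire holding $1$, and $D_{y'}$ is the only $D$-wire holding $0$.

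For every pair $(u,v)$ with $g(u,v)=1$, in any order, apply the gate $(A_u,D_v)$. Such a gate has an effect only if $A_u=1$ and $D_v=0$, and so only if $(u,v)=(y,y')$. After that gate all $A$-wires hold $0$ and all $D$-wires hold $1$, and nothing changes again. Hence $g(y,y')$ is the conjunction of the $D$-wires at the end, which takes $R-1$ more gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noshrink}]
For $s\ge k$, circuits with at most $s$ gates compute at most $s^{O(s)}$ functions of $k$ variables. So there is a $g\colon\bool^k\to\bool$ that requires $\Omega(2^k/k)$ gates. Let $f$ apply $g$ to the parities of $k$ disjoint blocks of $B$ variables. Replace each wire in Lemma~\ref{lem:table} with a parity circuit of at most $4B$ gates. Since $B\ge R$, this computes $f$ with at most $R^2+kR+4kRB\le6kRB$ gates.

Under $\mathcal{R}_p$, a given block has no free variable with probability $(1-p)^B\le1/(2k)$. With probability at least $1/2$, every block therefore has a free variable. In that case $g$ is obtained from $f|_\rho$ by fixing and negating variables, and Lemma~\ref{lem:closure} gives the lower bound.
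\end{proof}

\appendix

\section{Shrinkage under Bounded Independence: Proof of Lemma~\ref{lem:shrink}}\label{app}

\head{Technical tools.} We use Tal's sharp form of H{\aa}stad's shrinkage theorem.

\begin{theorem}[\cite{Has98,Tal14}]\label{thm:tal}
For every Boolean function $f$ and every $0<q<1$,
\[
\Exp_{\rho\sim\mathcal{R}_q}[\DM(f|_\rho)]=O\Big(q^2\cdot\DM(f)+q\cdot\sqrt{\DM(f)}\Big).
\]
\end{theorem}

We also use the following decomposition from~\cite{IMZ19,Tal14}, and include its proof.

\begin{lemma}\label{lem:decomp}
Let $k\ge1$ be an integer and let $s=\DM(f)$. Then $f=F(g_1,\dots,g_r)$, where $F$ is a read-once formula over $\{\land,\lor\}$, $r=O(s/k+1)$, and $\DM(g_i)\le2k$ for every $i$.
\end{lemma}

\begin{proof}
Assume that $s>k$, and fix a minimum formula. Call a node \emph{heavy} if it has more than $k$ leaves below it, and \emph{light} otherwise. The heavy nodes with no heavy child have disjoint subformulas, each with between $k$ and $2k$ leaves. So there are at most $s/k$ of them, and we take each as one of the $g_i$. It follows that at most $s/k$ nodes have two heavy children. The remaining heavy nodes, each of which has one light child, form $O(s/k)$ paths.

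Cut each path greedily into segments whose light children have between $k$ and $2k$ leaves in total, allowing the last segment of a path to have fewer. The subformulas of these light children are disjoint, so there are $O(s/k)$ segments. A segment computes a function $h(x,y)$ that is monotone in the value $y$ of the heavy node below it. Hence
\[
h(x,y)=h(x,0)\lor\big(h(x,1)\land y\big),
\]
where $h(x,0)$ and $h(x,1)$ have size at most $2k$. Rewriting every segment in this way gives $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Apply Lemma~\ref{lem:decomp} with $k=q^{-2}$. Each $g_i$ depends on at most $2k$ variables, and on these variables $\rho$ is distributed as $\mathcal{R}_q$. Theorem~\ref{thm:tal} therefore gives $\Exp[\DM(g_i|_\rho)]=O(q^2k+q\sqrt{k})=O(1)$. Since $F$ is read-once, $\DM(f|_\rho)\le\sum_i\DM(g_i|_\rho)$. Taking expectations yields $\Exp[\DM(f|_\rho)]=O(r)=O(q^2\cdot\DM(f)+1)$.
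\end{proof}

\end{document}
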